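\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[An elementary proof of the stability of tori]{An elementary proof of the Gromov--Hausdorff stability of tori under a lower Ricci bound}
\author{Claude}
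\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Honda, Ketterer, Mondello, Perales and Rigoni characterized almost flat tori, under a lower Ricci bound, by harmonic maps with small Hessian. We give a short proof of their theorem, including its covering and bi-H\"older assertions. The proof uses no limit spaces, no Cheeger--Colding theory and no Reifenberg theorem. It yields a power rate, and it removes the volume assumption from their stability theorem for $3$-tori. The tools are Bochner's formula, Laplacian and volume comparison, and the classical estimates of Cheng--Yau and Li--Yau.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Related known results}

By the work of Colding \cite{Col} and Cheeger--Colding \cite{CC97}, a closed $n$-manifold with almost nonnegative Ricci curvature and first Betti number $n$ is close to a flat torus and diffeomorphic to it. Gallot \cite{Gal} proposed to study this problem through the Albanese map. Carron, Mondello and Tewodrose \cite{CMT} proved that this map is a diffeomorphism, even under a strong Kato bound. They pass to a limit space and then apply a version of the canonical Reifenberg theorem of Cheeger, Jiang and Naber \cite[Theorem 7.10]{CJN}. For further developments of the latter theorem, see \cite{HP,HZ,AS}.

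Honda, Ketterer, Mondello, Perales and Rigoni \cite{HKMPR} allow an arbitrary lower Ricci bound, and assume instead that there is a nondegenerate harmonic map to $\R^n/\Z^n$ with small Hessian. Their proof combines the convergence theory of vector fields on $\mathrm{RCD}$ spaces, a rigidity theorem based on regular Lagrangian flows as in \cite{GR}, the estimates for singular sets in \cite{CJN}, and the bi-H\"older theory of \cite{HP}. With the Ricci flow and an inequality of Stern \cite{St}, they deduce the stability of noncollapsed $3$-tori with almost nonnegative scalar curvature. Bryden and Xie \cite{BX} recently treated tori of all dimensions under a lower bound on the stable systole. Their argument ends by applying the main theorem of \cite{HKMPR}.

Our purpose is to prove that theorem by classical estimates on smooth manifolds.

\subsection{Results}

All manifolds are connected and have no boundary. Integrals are taken against the Riemannian volume, and $\fint$ denotes an average. A map $\Phi=(\phi_i)_{i=1}^n:M\to\R^n/\Z^n$ is harmonic exactly when the $1$-forms $d\phi_i$ are harmonic.

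\begin{definition}[{\cite[Definition 1.1]{HKMPR}}]
Let $\Phi:M\to\R^n/\Z^n$ be harmonic, and let $Q=\big(\fint_M\langle d\phi_i,d\phi_j\rangle\big)_{ij}$. The map $\Phi$ is \emph{$(\delta;L,\tau)$-harmonic} if
\[
\tfrac12\tr Q\le L,\qquad \det Q\ge\tau,\qquad \fint_M|\nabla d\phi_i|^2\le\delta\quad(1\le i\le n).
\]
\end{definition}

We write $r_M^-$ for the negative part of the lowest eigenvalue of $\ric_M$, and $R_M^-$ for the negative part of the scalar curvature. We also fix
\[
\beta=\frac1{12(n+1)(n+2)^2}.
\]
The following is \cite[Theorem 1.4]{HKMPR}, with an explicit error term.

\begin{theorem}[Almost flat tori and harmonic maps]\label{thm:main}
Let $M$ be a closed Riemannian $n$-manifold with $\ric_M\ge K$ and $\diam M\le D$, and let $\delta\in(0,1)$.
\begin{enumerate}
\item Given $L,\tau>0$, there are $C,\delta_0>0$, depending only on $n,K,D,L,\tau$, with the following property. If $\Phi:M\to\R^n/\Z^n$ is $(\delta;L,\tau)$-harmonic, then $d_{GH}(M,T)\le\Psi:=C\delta^\beta$ for some flat $n$-torus $T$. If $\delta\le\delta_0$, then in addition:
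\begin{enumerate}
\item $M$ and $T$ are diffeomorphic.
\item $\Phi$ is a covering with at most $C$ sheets. There is a $C$-bi-Lipschitz affine, hence harmonic, diffeomorphism $H:\R^n/\Z^n\to T$ such that, whenever $d_M(x,y)\le C^{-1}$,
\begin{equation}\label{eq:main}
C^{-1}d_M(x,y)^{1+\Psi}\le d_T\big(H\Phi(x),H\Phi(y)\big)\le C\,d_M(x,y).
\end{equation}
\item When $\Phi$ has degree one, it is a diffeomorphism, \eqref{eq:main} holds for all $x,y\in M$, and $H\circ\Phi$ is a $\Psi$-Gromov--Hausdorff approximation.
\end{enumerate}
\item Given $v>0$, there are $C,\delta_0>0$, depending only on $n,K,D,v$, with the following property. Suppose that $\delta\le\delta_0$, that $\fint_M r_M^-\le\delta$, and that $d_{GH}(M,T)\le\delta$ for a flat $n$-torus $T$ of volume at least $v$. Then there is a $(C\delta;C,C^{-1})$-harmonic diffeomorphism $M\to\R^n/\Z^n$.
\end{enumerate}
\end{theorem}

The smallness of $\delta$ in (2) is implicit in \cite{HKMPR}; small round spheres show that it is needed. We derive Theorem \ref{thm:main} from the next statement, in which $M$ may be arbitrarily collapsed.

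\begin{theorem}[Almost parallel harmonic forms]\label{thm:forms}
There are $C,\delta_0>0$, depending only on $n,K,D$, with the following property. Let $M$ be a closed Riemannian $n$-manifold with $\ric_M\ge K$ and $\diam M\le D$. Let $0<\delta\le\delta_0$, and let $\alpha_1,\dots,\alpha_n$ be harmonic $1$-forms with
\[
\fint_M\langle\alpha_i,\alpha_j\rangle=\delta_{ij},\qquad \sum_i\fint_M|\nabla\alpha_i|^2\le\delta.
\]
Then the periods of $(\alpha_1,\dots,\alpha_n)$ form a lattice $\Lambda\subset\R^n$, and integration of these forms defines a diffeomorphism $\A:M\to T=\R^n/\Lambda$. With $\eps=C\delta^\beta$ and $d=d_M(x,y)$, all $x,y\in M$ satisfy
\begin{equation}\label{eq:forms}
C^{-1}d^{1+\eps}\le d_T(\A x,\A y)\le(1+\eps)d,\qquad |d_T(\A x,\A y)-d|\le\eps.
\end{equation}
\end{theorem}

\begin{remark}
If $\ric_M\ge-\delta/n$ and $b_1(M)\ge n$, such forms exist by Bochner's formula. Thus we also reprove the torus theorem of \cite{Col,CC97}.
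\end{remark}

Adding Stern's inequality, we obtain \cite[Theorem 1.7]{HKMPR} without its lower volume bound.

\begin{theorem}[Almost flat $3$-tori]\label{thm:three}
Let $M$ be a Riemannian $3$-torus with $\ric_M\ge K$, $\diam M\le D$ and $\fint_M R_M^-\le\delta$, where $\delta>0$. Then $d_{GH}(M,T)\le C(K,D)\delta^\beta$ for some flat $3$-torus $T$.
\end{theorem}

\subsection{Strategy of proofs and remarks}

The forms $\alpha_i$ integrate to a harmonic map $u$ from the universal cover of $M$ to $\R^n$. After rescaling, $u$ is $1$-Lipschitz and its Jacobian is close to $1$ on average. The proof then has three parts.
\begin{enumerate}
\item (Section \ref{sec:rigid}) Integration by parts shows that $u$ almost preserves distances at unit scale. By a degree argument, balls have almost Euclidean volume.
\item (Lemma \ref{lem:affine}) When balls have almost Euclidean volume, every harmonic function is almost affine along every short minimizing geodesic.
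\item (Lemma \ref{lem:growth} and Proposition \ref{prop:open}) Hence each nonzero linear combination of the components of $u$ grows at least like $r^{1+\eps}$ around every point. This makes $du$ invertible and gives the H\"older bound for $u^{-1}$.
\end{enumerate}

The closest earlier argument is that of \cite{CMT}. Our reduction to $u$, with its heat kernel bound for harmonic forms and its transfer of averages to a cover, follows \cite{Gal} and \cite[Section 4]{CMT}. The comparison of $|u-u(x)|^2$ with the squared distance in (1) is an integrated form of an argument made on a limit space in \cite[Section 3.1]{CMT}. Obtaining volume from the degree of a harmonic map is due to Colding \cite{Col}. Stern's inequality is applied as in \cite{HKMPR}.

Parts (2) and (3) replace the transformation and Reifenberg theorems of \cite{CN,CJN}. It is familiar from \cite{CC96} that almost maximal volume forces near equality in the Laplacian comparison; see also \cite{CT} for an analytic approach to Colding's volume theorem. The induction in Lemma \ref{lem:growth} is in the spirit of three circles arguments such as \cite{Xu}. The two arguments that we have not seen elsewhere are Step 3 of Lemma \ref{lem:affine} and the convex hull iteration in Proposition \ref{prop:open}.

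\section{Preliminaries}

Theorem \ref{thm:forms} and the estimate \eqref{eq:sup} below are obvious for a circle, so we assume $n\ge2$ until Subsection \ref{sub:main}. We write $d_x=d(x,\cdot)$ and $\Delta=\operatorname{div}\nabla$. Open balls in a manifold are denoted by $B_r(x)$ and those in $\R^n$ by $\B_r(p)$, and $\omega_n=\vol\B_1(0)$. The positive constants $c,C$ may change from line to line.

\subsection{Comparison geometry}

Let $N$ be a complete $n$-manifold with $\ric_N\ge-\mu$, where $\mu\ge0$. We use three standard facts; see \cite[Chapter I]{SY}.

\emph{Laplacian comparison.} The distribution $\Delta d_x^2$ is a signed Radon measure, and
\begin{equation}\label{eq:lap}
\Delta d_x^2\le 2n+\mu d_x^2.
\end{equation}
As usual, if $h$ is locally Lipschitz and $\Delta h$ is a measure, then $\int\chi\,\Delta h=-\int\langle\nabla\chi,\nabla h\rangle$ for every compactly supported Lipschitz function $\chi$.

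\emph{Bishop--Gromov inequality.} Let $V(r)$ be the volume of an $r$-ball in the simply connected space form with Ricci curvature $-\mu$. Then $\vol B_r(x)/V(r)$ is nonincreasing and at most $1$. For $\mu\le1$ and $r\le5$ we have $1\le V(r)/(\omega_nr^n)\le1+C(n)\mu$.

\emph{Cheng--Yau estimate} \cite{CY}. If $\mu\le1$ and $h>0$ is harmonic on $B_4(x)$, then $|\nabla\log h|\le C(n)$ on $B_2(x)$.

For a harmonic function $f$ on $N$, put
\[
S_f(x,r)=\max_{\overline B_r(x)}f-f(x).
\]
The function $h=\max_{\overline B_4(x)}f-f$ is either positive or identically zero on $B_4(x)$, and $h(x)=S_f(x,4)$. So for $\mu\le1$ the Cheng--Yau estimate gives
\begin{equation}\label{eq:CY}
|\nabla f|\le C(n)S_f(x,4)\quad\text{on }B_2(x).
\end{equation}

\subsection{Harmonic forms on closed manifolds}

Let $M$ be closed, with $\ric_M\ge K$ and $\diam M\le D$, and let $C=C(n,K,D)$. The eigenvalue estimate of Li and Yau \cite{LY80} is the Poincar\'e inequality
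\begin{equation}\label{eq:poincare}
\fint_M\Big|h-\fint_Mh\Big|^2\le C\fint_M|\nabla h|^2.
\end{equation}
By their heat kernel estimate \cite{LY86} and Bishop--Gromov, the heat kernel is at most $Ct^{-n/2}/\vol M$ for $0<t\le1$.

A harmonic $1$-form $\alpha$ satisfies Bochner's formula
\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\alpha|^2=|\nabla\alpha|^2+\ric_M(\alpha,\alpha).
\end{equation}
Hence $e^{2|K|t}e^{t\Delta}|\alpha|^2$ is nondecreasing in $t$. It follows that, for every constant $b\ge0$ and $0<t\le1$,
\begin{equation}\label{eq:heat}
\sup_M|\alpha|^2\le e^{2|K|t}\Big(b+Ct^{-n/2}\fint_M\big||\alpha|^2-b\big|\Big).
\end{equation}
Taking $b=0$ and $t=1$ gives
\begin{equation}\label{eq:sup}
\sup_M|\alpha|^2\le C\fint_M|\alpha|^2.
\end{equation}

\section{Harmonic functions and almost Euclidean volume}\label{sec:harm}

In this section $c$ and $C$ depend only on $n$, and $\mu>0$ is sufficiently small in terms of $n$. We assume that $N$ is a complete $n$-manifold with
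\begin{equation}\label{eq:euclid}
\ric_N\ge-\mu,\qquad \Big|\frac{\vol B_r(x)}{\omega_nr^n}-1\Big|\le\mu\quad\text{for all }x\in N,\ 0<r\le1.
\end{equation}
Let $\theta$ be the smallest power of $1/2$ with $\theta^{3n+3}\ge\mu$.

\subsection{Behavior along geodesics}

For a geodesic $\gamma:[0,1]\to N$ and $s\in[0,1]$, we measure the failure of a function $f$ to be affine along $\gamma$ by
\[
[f]_{\gamma,s}=(1-s)f(\gamma(0))+sf(\gamma(1))-f(\gamma(s)).
\]
The gradient estimate alone would give the next lemma with $\theta$ in place of $\theta^{3/2}$. The gain in the exponent is the key to the paper.

\begin{lemma}\label{lem:affine}
There is $C_*=C_*(n)\ge1$ with the following property. If $f$ is harmonic on $N$, $0<R\le1$, and $\gamma$ is a minimizing geodesic contained in $\overline B_{\theta R}(x)$, then
\[
|[f]_{\gamma,s}|\le C_*\theta^{3/2}S_f(x,R)\quad\text{for all }s\in[0,1].
\]
\end{lemma}

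\begin{proof}
Enlarge the metric so that $R=4$. Then \eqref{eq:euclid} holds for $r\le4$, and $\gamma$ lies in $\overline B_{4\theta}(x)\subset B_1(x)$. Put $\Omega=B_2(x)$. Every point $p$ of $\gamma$ satisfies $\overline B_1(p)\subset\Omega\subset B_3(p)$.

\smallskip
\textbf{Step 1}: \emph{The measure $\sigma_p=2n-\Delta d_p^2$ satisfies $|\sigma_p|(\Omega)\le C\mu$.}

With $\chi=(16-d_p^2)_+$, we have
\[
\int\chi\,d\sigma_p=\int_{B_4(p)}(2n\chi-4d_p^2).
\]
The right side vanishes in $\R^n$. Since
\[
\int_{B_r(p)}\varphi(d_p)=\varphi(r)\vol B_r(p)-\int_0^r\varphi'(t)\vol B_t(p)\,dt
\]
for $C^1$ functions $\varphi$, it is $O(\mu)$ in $N$ by \eqref{eq:euclid}. Now $\sigma_p+16\mu\ge0$ on $B_4(p)$ by \eqref{eq:lap}, and $\chi\ge7$ on $\Omega$. The claim follows.

\smallskip
\textbf{Step 2}: \emph{A mean value formula.}

Call a locally Lipschitz function $h$ on $\Omega$ \emph{admissible} if $|h|\le1$, $|\nabla h|\le1$ and $|\Delta h|(\Omega)\le\mu$. Let $k(t)=c_n(1-t)_+^2$, normalized by $\int_{\R^n}k(|z|^2)\,dz=1$. We claim that, for admissible $h$ and $p$ on $\gamma$,
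\begin{equation}\label{eq:mean}
h(p)=\int k(d_p^2)\,h+O(\theta^3).
\end{equation}
For $0<r\le1$ write $t=d_p^2/r^2$ and $I(r)=r^{-n}\int k(t)h$. Let $\kappa(t)=-\frac{c_n}3(1-t)_+^3$, so that $\kappa'=k$. Then
\begin{align*}
I'(r)&=-r^{-n-1}\int\big(nk(t)+2tk'(t)\big)h,\\
2\big(nk(t)+2tk'(t)\big)&=r^2\Delta\big(\kappa(t)\big)+k(t)\sigma_p.
\end{align*}
Moving the Laplacian onto $h$ and using Step 1, we get $|I'(r)|\le C\mu r^{-n-1}$. Also $|I(r)-h(p)|\le C(r+\mu)$, by \eqref{eq:euclid} and the bounds on $h$ and $\nabla h$. Thus $|I(1)-h(p)|\le C(r+\mu r^{-n})$. The choice $r=\theta^3$ gives \eqref{eq:mean}.

\smallskip
\textbf{Step 3}: \emph{We apply the formula twice.}

Let $y=\gamma(0)$, $z=\gamma(1)$, $m=\gamma(s)$, and
\[
q=(1-s)d_y^2+sd_z^2-d_m^2.
\]
On $\Omega$, the three squared distances differ from one another by $O(\theta)$. Since $k'$ is Lipschitz, Taylor's formula gives
\[
(1-s)k(d_y^2)+sk(d_z^2)-k(d_m^2)=k'(d_m^2)\,q+O(\theta^2).
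\]
By \eqref{eq:mean}, every admissible $h$ therefore satisfies
\begin{equation}\label{eq:second}
[h]_{\gamma,s}=\int k'(d_m^2)\,q\,h+O\big(\theta^2\sup_\Omega|h|+\theta^3\big).
\end{equation}

On $\Omega$ we have $|q|\le C\theta$, $|\nabla q|\le C$ and $\Delta q=\sigma_m-(1-s)\sigma_y-s\sigma_z$. So $q/C$ is admissible by Step 1. As $\gamma$ is minimizing,
\[
q(y)=q(z)=q(m)=s(1-s)\,d(y,z)^2,
\]
and hence $[q]_{\gamma,s}=0$. Since $k'\le0$, formula \eqref{eq:second} with $h=q/C$ yields
\[
\int|k'(d_m^2)|\,q^2\le C\theta^3.
\]
Returning to \eqref{eq:second} and using Cauchy--Schwarz, we find $|[h]_{\gamma,s}|\le C\theta^{3/2}$ for every admissible $h$. By \eqref{eq:CY}, $f-f(x)$ is $CS_f(x,4)$ times an admissible function.
\end{proof}

\subsection{Growth and nondegeneracy}

In the rest of this section $\eps=4C_*\theta^{1/4}$. We may assume $\eps\le1/4$.

\begin{lemma}\label{lem:growth}
Let $f$ be harmonic on $N$, let $x\in N$, and suppose that $S(r)=S_f(x,r)$ satisfies $r-\mu\le S(r)\le r$ for $0<r\le1$. Then
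\begin{equation}\label{eq:doubling}
S(r)\le2^{1+\eps}S(r/2)\quad\text{and}\quad S(r)\ge\tfrac14r^{1+\eps}\qquad(0<r\le1).
\end{equation}
Moreover, for $r\le\theta$ and every minimizing geodesic $\gamma$ in $\overline B_r(x)$,
\begin{equation}\label{eq:affine}
|[f]_{\gamma,s}|\le\tfrac\eps4S(r).
\end{equation}
\end{lemma}

\begin{proof}
Since $2^{-1-\eps}\le\frac12-\frac\eps4$, the doubling inequality in \eqref{eq:doubling} follows from
\begin{equation}\label{eq:half}
S(r/2)\ge\big(\tfrac12-\tfrac\eps4\big)S(r).
\end{equation}
For $\theta\le r\le1$ this holds by hypothesis, because $\mu/\theta\le\eps/4$.

Let $r\le\theta$, and suppose that \eqref{eq:half} is known at the radii $2r,4r,\dots,r/\theta$. Then $S(r/\theta)\le\theta^{-5/4}S(r)$, so Lemma \ref{lem:affine} with $R=r/\theta$ gives \eqref{eq:affine}. Apply this with $s=1/2$ to a minimizing geodesic from $x$ to a maximum point of $f$ on $\overline B_r(x)$. Its midpoint lies in $\overline B_{r/2}(x)$, and we obtain \eqref{eq:half} at the radius $r$.

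By induction over dyadic intervals, \eqref{eq:half} and \eqref{eq:affine} hold at all the stated radii. Finally, if $2^jr\in(\frac12,1]$, then $S(r)\ge2^{-j(1+\eps)}S(\frac12)\ge\frac14r^{1+\eps}$.
\end{proof}

\begin{proposition}\label{prop:open}
Let $u:N\to\R^n$ be harmonic, and suppose that
\begin{equation}\label{eq:top}
r-\mu\le S_{a\cdot u}(x,r)\le r\qquad\text{for all }x\in N,\ |a|=1,\ 0<r\le1.
\end{equation}
Then $du$ is invertible everywhere, and
\[
u\big(\overline B_\rho(x)\big)\supset\B_{c\rho^{1+\eps}}\big(u(x)\big)\qquad\text{for all }x\in N,\ 0<\rho\le\theta.
\]
\end{proposition}

\begin{proof}
If $d(a\cdot u)$ vanished at $x$ for a unit vector $a$, we would have $S_{a\cdot u}(x,r)=O(r^2)$ as $r\to0$. This contradicts \eqref{eq:doubling}, so $du$ is invertible.

Let $\mathcal C(x,r)$ be the convex hull of $u(\overline B_r(x))$. A point $p$ belongs to it if and only if
\begin{equation}\label{eq:hull}
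a\cdot(p-u(x))\le S_{a\cdot u}(x,r)\quad\text{for all unit vectors }a.
\end{equation}
By \eqref{eq:doubling}, it contains the ball of radius $\frac14r^{1+\eps}$ about $u(x)$. So it suffices to prove that $\mathcal C(x,r)\subset u(\overline B_{(2n+2)r}(x))$ when $(2n+2)r\le\theta$.

\smallskip
\emph{Claim:} For such $r$, if $p\in\mathcal C(x,r)$, then $p\in\mathcal C(x',r/2)$ for some $x'$ with $d(x,x')\le(n+1)r$.

\smallskip
By Carath\'eodory's theorem, there are $y_0,\dots,y_n\in\overline B_r(x)$ and $s_1,\dots,s_n\in[0,1]$ such that the recursion
\[
p_0=u(y_0),\qquad p_j=(1-s_j)p_{j-1}+s_ju(y_j)
\]
ends at $p_n=p$. We run the same recursion in $N$. Put $z_0=y_0$ and $z_j=\gamma_j(s_j)$, where $\gamma_j$ is a minimizing geodesic from $z_{j-1}$ to $y_j$, and let $x'=z_n$. Inductively, every point of $\gamma_j$ is within $d(x,z_{j-1})+d(x,y_j)\le(j+1)r$ of $x$. Thus $d(x,x')\le(n+1)r$, and all the $\gamma_j$ lie in $\overline B_{(2n+2)r}(x')$. For every unit vector $a$,
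\[
a\cdot(p_j-u(z_j))=(1-s_j)\,a\cdot(p_{j-1}-u(z_{j-1}))+[a\cdot u]_{\gamma_j,s_j}.
\]
Using \eqref{eq:affine} and then \eqref{eq:doubling}, both centered at $x'$, we get
\[
a\cdot(p-u(x'))\le\tfrac{n\eps}4S_{a\cdot u}\big(x',(2n+2)r\big)\le C\eps\,S_{a\cdot u}(x',r/2).
\]
Since $C\eps\le1$ for small $\mu$, the claim follows from \eqref{eq:hull}.

Iterating the claim gives points $x=x_0,x_1,\dots$ with $p\in\mathcal C(x_j,2^{-j}r)$ and $d(x_j,x_{j+1})\le(n+1)2^{-j}r$. They converge to a point $x_\infty\in\overline B_{(2n+2)r}(x)$, and $u(x_\infty)=p$ by continuity.
\end{proof}

\section{Almost rigidity of Euclidean space}\label{sec:rigid}

The constants in this section again depend only on $n$. The following is a global and quantitative counterpart of \cite[Theorem 7.10]{CJN}.

\begin{theorem}\label{thm:euclid}
Let $N$ be a complete oriented $n$-manifold with $\ric_N\ge-\eta$. Let $u:N\to\R^n$ be a $1$-Lipschitz harmonic map whose Jacobian $J=\det du$ satisfies
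\[
\fint_{B_3(x)}J\ge1-\eta\qquad\text{for all }x\in N.
\]
If $\eta>0$ is small in terms of $n$, then $u$ is a diffeomorphism. Moreover, with $\eps=C\eta^{(n+2)\beta}$ and $d=d(x,y)$, all $x,y\in N$ satisfy
\begin{equation}\label{eq:lower}
|u(x)-u(y)|\ge(1-\eps)d-\eps,\qquad |u(x)-u(y)|\ge c\min\{d,d^{1+\eps}\}.
\end{equation}
\end{theorem}

Both inequalities in \eqref{eq:lower} remain true when $\eps$ is increased.

\begin{proof}
\textbf{Step 1}: \emph{With $\nu=C\eta^{1/(n+2)}$, we have}
\begin{equation}\label{eq:rough}
|u(x)-u(y)|\ge d(x,y)-\nu\qquad\text{whenever }d(x,y)\le2.
\end{equation}

Fix $x$ and assume $u(x)=0$. Put $B=B_3(x)$ and $\chi=(9-d_x^2)_+$. Since $|J|\le1$, the arithmetic--geometric mean inequality gives
\[
\Delta|u|^2=2\sum_i|\nabla u_i|^2\ge2n|J|^{2/n}\ge2nJ.
\]
We test this inequality and \eqref{eq:lap} against $\chi$. As $|\nabla|u|^2|\le2|u|$,
\[
4\int_Bd_x|u|\ge\int\chi\,\Delta|u|^2\ge2n\int\chi J,
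\qquad
4\int_Bd_x^2=\int\chi\,\Delta d_x^2\le(2n+9\eta)\int\chi.
\]
The function $w=d_x-|u|$ is $2$-Lipschitz, and $0\le w\le d_x$. Subtracting the two inequalities and using $1-J\ge0$, we obtain
\[
\fint_Bw^2\le\fint_Bd_xw\le C\eta.
\]
Suppose that $d(x,y)\le2$ and $w(y)=t>0$. Then $w\ge t/2$ on $B_{t/4}(y)\subset B$, a ball of volume at least $ct^n\vol B$ by Bishop--Gromov. Hence $t^{n+2}\le C\eta$, which is \eqref{eq:rough}.

\smallskip
\textbf{Step 2}: \emph{The hypotheses of Section \ref{sec:harm} hold with $\mu=C\nu$.}

Let $U=B_2(x)\cap u^{-1}(\B_1(u(x)))$. By \eqref{eq:rough}, $|u-u(x)|>1$ on $\{d_x=2\}$. So the map $u:U\to\B_1(u(x))$ is proper, and its degree is $\omega_n^{-1}\int_UJ$. Since $B_1(x)\subset U$, Bishop--Gromov gives
\[
\int_UJ\ge\vol B_1(x)-\eta\vol B_3(x)>0.
\]
The degree is thus nonzero, and
\begin{equation}\label{eq:onto}
u(B_2(x))\supset\B_1(u(x)).
\end{equation}
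Together with \eqref{eq:rough}, this shows that $u(B_r(x))\supset\B_{r-\nu}(u(x))$ for $\nu<r\le1$. As $u$ is $1$-Lipschitz, we deduce \eqref{eq:top} and $\vol B_1(x)\ge(1-\nu)^n\omega_n$. Bishop--Gromov now gives \eqref{eq:euclid}.

\smallskip
\textbf{Step 3}: \emph{Conclusion.}

By Proposition \ref{prop:open}, $u$ is a local diffeomorphism. The pullback of the Euclidean metric is complete. Indeed, a curve that leaves every compact set contains infinitely many consecutive arcs with endpoints at distance $1$, and each has pullback length at least $1-\nu$ by \eqref{eq:rough}. So $u$ is a covering of $\R^n$, and therefore a diffeomorphism.

Let $d=d(x,y)$ and $\ell=|u(x)-u(y)|$. If $\ell<1$, then injectivity and \eqref{eq:onto} give $d<2$, so that $d\le\ell+\nu$. In general, we cut the segment from $u(x)$ to $u(y)$ into $\lfloor\ell\rfloor+1$ equal parts and obtain $d\le\ell+\nu(\ell+1)$. Since $\ell\le d$, it follows that $\ell\ge(1-\nu)d-\nu$.

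Let $\theta$ and $\eps$ be as in Section \ref{sec:harm}. For $d\ge\theta$ the last inequality gives $\ell\ge d/2$. For $d\le\theta$, injectivity and Proposition \ref{prop:open}, applied with $\rho\uparrow d$, give $\ell\ge cd^{1+\eps}$. This proves \eqref{eq:lower}, because $\nu\le\eps=4C_*\theta^{1/4}\le C\eta^{(n+2)\beta}$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm:forms}}

Here constants depend on $n,K,D$. Let $\pi:N\to M$ be the universal cover, and let $u:N\to\R^n$ be a map with $du_i=\pi^*\alpha_i$. It is harmonic. In Steps 1 and 2 we show that $u$ is a diffeomorphism satisfying \eqref{eq:lower}. For this purpose we may assume $M$ orientable: passing to the oriented double cover changes neither $u$ nor the averages, and leaves the diameter at most $4D$.

\smallskip
\textbf{Step 1}: \emph{Estimates on $M$.}

Let $G=(\langle\alpha_i,\alpha_j\rangle)_{ij}$ and $J=*(\alpha_1\wedge\dots\wedge\alpha_n)$, and put $\bar J=\fint_MJ$. Choose the orientation so that $\bar J\ge0$. The $\alpha_i$ are bounded by \eqref{eq:sup}, so $|\nabla G|+|\nabla J|\le C\sum_i|\nabla\alpha_i|$. By \eqref{eq:poincare}, the averages of $|G-I|$ and $|J-\bar J|$ are at most $C\sqrt\delta$. As $J^2=\det G$, we get $|\bar J-1|\le C\sqrt\delta$. Therefore
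\begin{equation}\label{eq:GJ}
\fint_M\big(|G-I|+|J-1|\big)\le C\sqrt\delta.
\end{equation}
Put $t=\delta^{1/(n+2)}$, so that $t^{-n/2}\sqrt\delta=t$. Apply \eqref{eq:heat} with $b=1$ to the forms $\sum_ia_i\alpha_i$ with $|a|=1$. This shows that $u$ is $\lambda$-Lipschitz, where $\lambda=1+Ct$.

\smallskip
\textbf{Step 2}: \emph{Passing to $N$.}

For $y\in M$, the open Dirichlet domains centered at the points of $\pi^{-1}(y)$ are disjoint, have volume $\vol M$, and lie within distance $D$ of their centers. So a ball $B_r(x)\subset N$ contains at most $\vol B_{r+D}(x)/\vol M$ points of each fiber. By Bishop--Gromov and \eqref{eq:GJ}, for $r=3\sqrt t\le1$,
\[
\fint_{B_r(x)}|J\circ\pi-1|\le\frac{\vol B_{r+D}(x)}{\vol B_r(x)}\fint_M|J-1|\le Cr^{-n}\sqrt\delta\le Ct.
\]
Thus Theorem \ref{thm:euclid} applies to the metric $t^{-1}g_N$ and the map $u/(\lambda\sqrt t)$, with $\eta=Ct$. In particular $u$ is a diffeomorphism. Since $t\le1\le\lambda$, the inequalities \eqref{eq:lower} remain true for $u$ and the original metric, with $\eps=C\delta^\beta$.

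\smallskip
\textbf{Step 3}: \emph{Passing to the quotient.}

We return to the original manifold $M$. The map $u$ conjugates its deck group to the group $\Lambda$ of translations by periods. This action is properly discontinuous and cocompact, so $\Lambda$ is a lattice and $u$ descends to a diffeomorphism $\A:M\to\R^n/\Lambda$.

Distances in both quotients are minima over lifts. Hence the Lipschitz bound and \eqref{eq:lower} also hold for $\A$. As $d_M\le D$, they give \eqref{eq:forms} after enlarging $C$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}

\begin{proof}[Proof of (1)]
Constants now depend on $n,K,D,L,\tau$. We may assume that $\delta$ is small. Otherwise only the bound on $d_{GH}$ is asserted, and it holds with $T=\R^n/\Z^n$ and $C$ large.

The eigenvalues of $Q$ lie in $[\tau(2L)^{1-n},2L]$. So the forms $\alpha_i=\sum_j(Q^{-1/2})_{ij}\,d\phi_j$ satisfy the hypotheses of Theorem \ref{thm:forms}, with $C\delta$ in place of $\delta$. The resulting diffeomorphism $\A:M\to T=\R^n/\Lambda$ gives the bound on $d_{GH}$ and (a).

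The periods of $d\Phi$ are integral, so $\Lambda'=Q^{1/2}\Lambda$ is a sublattice of $\Z^n$. Moreover
\[
\Phi=P\circ\A,
\]
where $P:T\to\R^n/\Z^n$ is an affine covering with linear part $Q^{1/2}$. Thus $\Phi$ is a covering, and its number of sheets is
\[
[\Z^n:\Lambda']=\sqrt{\det Q}\,\vol T\le(2L)^{n/2}\omega_n(D+1)^n.
\]
Only finitely many sublattices of $\Z^n$ obey this bound. For each of them fix a basis matrix $W$, taking $W=I$ for $\Z^n$ itself. Let $H:\R^n/\Z^n\to T$ be an affine diffeomorphism with linear part $Q^{-1/2}W$, where $W$ corresponds to $\Lambda'$. If there is one sheet, take $H=P^{-1}$. In all cases $H$ is $C$-bi-Lipschitz.

If $d_M(x,y)\le C^{-1}$, then $\A x$ and $\A y$ differ by a vector $w$ with $|w|=d_T(\A x,\A y)$ and $|Q^{1/2}w|\le1/2$. The distance from $\Phi(x)$ to $\Phi(y)$ is then $|Q^{1/2}w|$, so \eqref{eq:main} follows from \eqref{eq:forms}. This proves (b). In degree one we have $H\circ\Phi=\A$, and (c) is contained in Theorem \ref{thm:forms}.
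\end{proof}

\begin{proof}[Proof of (2)]
Constants now depend on $n,K,D,v$, and $\delta$ is small.

\smallskip
\textbf{Step 1}: \emph{Construction of $\Phi$.}

Write $T=\R^n/\Gamma$. The lattice $\Gamma$ is generated by its vectors of length at most $2\diam T\le2D+4$. It therefore has a basis $b_1,\dots,b_n$ with $|b_k|\le C$ \cite[Chapter V, Lemma 8]{Cas}. The determinant of this basis has absolute value at least $v$. By Cramer's rule, the coordinates in this basis define a $C$-Lipschitz map $\psi=(\psi_j):T\to\R^n/\Z^n$.

Extend the two distances to a metric on $M\sqcup T$ in which each piece lies within $2\delta$ of the other. Extend the real and imaginary parts of $e^{2\pi i\psi_j}$ to $C$-Lipschitz functions on $M\sqcup T$, and smooth them on $M$. We obtain $w_j:M\to\mathbb C$ with $|dw_j|\le C$ and
\begin{equation}\label{eq:close}
|w_j(x)-e^{2\pi i\psi_j(p)}|\le C\delta\qquad\text{for }x\in M,\ p\in T,\ d(x,p)\le8\delta.
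\end{equation}
In particular $|w_j|\ge1/2$, so $F_j=\frac1{2\pi}\arg w_j:M\to\R/\Z$ is smooth and $|dF_j|\le C$.

By the Hodge theorem, there are real functions $h_j$ such that the maps $\phi_j=F_j+h_j$ are harmonic, and $\fint_M|d\phi_j|^2\le\fint_M|dF_j|^2\le C$. Put $\Phi=(\phi_j)_{j=1}^n$. Integrating \eqref{eq:bochner} and using \eqref{eq:sup},
\[
\fint_M|\nabla d\phi_j|^2\le\sup_M|d\phi_j|^2\fint_Mr_M^-\le C\delta.
\]

\smallskip
\textbf{Step 2}: \emph{The periods of $\Phi$.}

Cut the loop $c_k(s)=sb_k$, $0\le s\le1$, of $T$ into $\lceil|b_k|/\delta\rceil$ equal arcs. Choose points of $M$ within $2\delta$ of the division points, and join consecutive ones by minimizing geodesics. Each of these has length at most $5\delta$. We get a loop $\gamma_k$ in $M$ of length at most $C$, with $d(\gamma_k(s),c_k(s))\le8\delta$. By \eqref{eq:close}, the loops $F_j\circ\gamma_k$ and $\psi_j\circ c_k$ are homotopic. Hence
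\begin{equation}\label{eq:periods}
\int_{\gamma_k}d\phi_j=\delta_{jk}.
\end{equation}
For $a\in\R^n$, this and \eqref{eq:sup} give
\[
|a_k|^2\le C\sup_M|a\cdot d\Phi|^2\le C\,a\cdot Qa.
\]
So $\det Q\ge C^{-1}$, and $\Phi$ is $(C\delta;C,C^{-1})$-harmonic. By (1) it is a covering. By \eqref{eq:periods} it is surjective on fundamental groups, so it is a diffeomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}

We use the following inequality.

\begin{theorem}[{Stern \cite[Theorem 1.1]{St}}]
Let $\phi:M\to\R/\Z$ be a nonconstant harmonic map on a closed oriented Riemannian $3$-manifold, with fibers $\Sigma_s=\phi^{-1}(s)$. Then
\[
\int_{\R/\Z}\int_{\Sigma_s}\Big(\frac{|\nabla d\phi|^2}{|d\phi|^2}+R_M\Big)\,ds\le4\pi\int_{\R/\Z}\chi(\Sigma_s)\,ds,
\]
where $\chi$ denotes the Euler characteristic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Again we may assume that $\delta$ is small. Let $\phi:M\to\R/\Z$ be harmonic and nonconstant, and let $\Sigma$ be a component of a regular fiber. The closed form $*d\phi$ has integral $\pm\int_\Sigma|d\phi|\ne0$ over $\Sigma$, so $\Sigma$ is not null-homologous. Since $\pi_2(M)=0$, it is not a sphere, and thus $\chi(\Sigma)\le0$. Stern's inequality and the coarea formula give
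\[
\int_{\{d\phi\ne0\}}\frac{|\nabla d\phi|^2}{|d\phi|}\le\int_MR_M^-|d\phi|.
\]
As $\nabla d\phi=0$ almost everywhere on $\{d\phi=0\}$, we conclude from \eqref{eq:sup} that $\alpha=d\phi$ satisfies
\[
\fint_M|\nabla\alpha|^2\le\sup_M|\alpha|^2\fint_MR_M^-\le C(K,D)\,\delta\fint_M|\alpha|^2.
\]
Every nonzero harmonic $1$-form with integral periods arises in this way. By homogeneity and density, the inequality holds for all harmonic $1$-forms. These form a space of dimension $3$, and we apply Theorem \ref{thm:forms} to an orthonormal basis of it.
\end{proof}

\end{document}
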